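# Bundles with a lift of vector fields: infinite-dimensional structure groups, arbitrary fibres, and the volume-preserving and Hamiltonian cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte and Janssens classified the principal bundles with finite-dimensional structure group to which all vector fields of the base lift by a Lie algebra homomorphism. We extend the classification to all Banach–Lie groups, and give a necessary and sufficient condition for it to hold for a regular Fréchet–Lie group with a continuous norm. We also prove it when only the exact divergence-free or the Hamiltonian vector fields lift. In the Hamiltonian case, prequantization is the only new phenomenon. Finally, we treat fibre bundles with no structure group at all.

## 1. Known and new results

### 1.1 Previous work

The main theorem of the last chapter of Janssens' thesis [J], first proved by Lecomte [L], is the following.

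> Let $P\to M$ be a principal bundle with finite-dimensional structure group $G$. Suppose all compactly supported vector fields of $M$ lift to invariant vector fields on $P$ by a Lie algebra homomorphism. Then $P$, with its lift, is associated to the universal cover of a component of a higher frame bundle $F^k(M)$.

This is an infinitesimal version of the theorems of Palais–Terng [PT] and Epstein–Thurston [ET] on natural bundles. To my knowledge it is the best available classification of such lifts. The proof in [J] uses $\dim G<\infty$ both for locality and for the order bound, and [J] does not treat general fibre bundles.

Three other groups of results are related.

- For the algebra of all vector fields, Masuda [M] proved that homomorphisms into the vector fields of another manifold are continuous, and described their local form. Chen and Mann [CM] classified the orbits of actions of full diffeomorphism groups in terms of configuration spaces.
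- Maximal ideals and subalgebras of Lie algebras of vector fields, including symplectic and divergence-free ones, are studied in [SP, A, O].
- For jet groups of finite order acting on an $f$-dimensional manifold, [ET] bounds the order by $2f+1$. Sharp bounds are due to Zajtz [Z], and to Lubas and Zajtz [LZ] for unimodular and symplectic jet groups.

### 1.2 Setting

Let $M$ be a connected $n$-manifold. We treat three cases at once. In each, a *potential* $u$ determines a vector field $X_u$.

- **(W)** There is no extra structure. Potentials are vector fields, and $X_u=u$.
- **(S)** Here $n\ge3$ and $M$ has a positive density $\mu$. Potentials are $(n-2)$-forms twisted by the orientation bundle, and $i_{X_u}\mu=du$.
- **(H)** Here $M$ has a symplectic form $\omega$. Potentials are functions, and $i_{X_u}\omega=-du$.

A potential is *admissible* if it has compact support and, in case (H), zero Liouville integral. In case (H), an admissible $u$ is determined by $X_u$. Put
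$$L=\{X_u: u\text{ admissible}\},\qquad u\circ w=\mathcal L_{X_u}w .$$
Then $[X_u,X_w]=X_{u\circ w}$, and $u\circ w$ is admissible whenever $w$ is. So $L$ is a Lie algebra. Call $u$ *$k$-flat at $x$* if $j^k_xX_u=0$ and, in case (H), also $u(x)=0$.

Let $C_r$ be a component of the space of $r$-tuples of distinct points of $M$, so $C_1=M$. The algebra $L$ acts diagonally on $C_r$. Let $\pi:E\to C_r$ be either

- a principal bundle whose structure group is a regular Fréchet–Lie group (for example, a Banach–Lie group), or
- a *fibred manifold*, meaning a surjective submersion of finite-dimensional manifolds.

A *lift* is a Lie algebra homomorphism $\sigma:L\to\mathfrak X(E)$ such that $\sigma(v)$ projects to the diagonal action of $v$. On a principal bundle we require $\sigma(v)$ to be invariant. **No continuity or support condition is imposed on $\sigma$.**

A lift is *complete* if every $\sigma(v)$ is complete. It has *order $\le k$* if $\sigma(X_u)$ vanishes on the fibre $E_c$ whenever $u$ is admissible and $k$-flat at all points of $c$. A lift over $M$ is *local* if $\sigma(X_u)$ vanishes on $E_x$ whenever $u$ is admissible and vanishes near $x$.

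### 1.3 The model bundles

For $k\ge1$, let $F^k\to M$ be the principal bundle of $k$-jets at $0$ of structure-preserving local diffeomorphisms $\mathbb R^n\to M$. Let $\widetilde F$ be the universal cover of a component of $(F^k)^r|_{C_r}$. Each $v\in L$ has a natural lift $\tilde v$ to $\widetilde F$.

In cases (W) and (S), put $Q^{k,r}=\widetilde F$ and $\tau(v)=\tilde v$.

In case (H), the $r$ pullbacks of $\omega$ form an $\mathbb R^r$-valued 2-form $\Omega$ on $\widetilde F$. Let $\Pi\subset\mathbb R^r$ be its period group, and let $V$ be the identity component of the closure $\overline\Pi$. By the Weil–Kostant theorem [K], there is a principal $\mathbb R^r/\overline\Pi$-bundle $Q^{k,r}\to\widetilde F$ with a connection form $\theta$ satisfying $d\theta=\Omega \bmod V$. Let $\tau(X_u)$ be the vector field over $\tilde X_u$ with
$$\theta(\tau(X_u))=\mathbf u \bmod V,\qquad \mathbf u=(u(x_1),\dots,u(x_r)).\tag{1}$$
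By Cartan's formula it preserves $\theta$, and it follows that $\tau$ is a homomorphism. The boundary map $\pi_2(\widetilde F)\to\pi_1(\mathbb R^r/\overline\Pi)=\overline\Pi/V$ is the period map up to sign. It is onto by Hurewicz's theorem.

In all three cases, therefore:

- $Q^{k,r}$ is connected and simply connected.
- The fields $\tau(v)$ are complete and span every tangent space.
- $\tau(X_u)$ vanishes at a point over $c$ exactly when $j^kX_u=0$ at all points of $c$ and, in case (H), $\mathbf u\in V$.

Section 4 shows that $Q^{k,r}\to C_r$ is a principal bundle for a finite-dimensional Lie group $\Gamma^{k,r}$ that preserves $\tau$. We drop the index $r$ when $r=1$. In case (W), $Q^k$ is the bundle in the Lecomte–Janssens theorem.

### 1.4 Results

Let $L(B)$ denote the algebra $L$ of an open ball $B\subset\mathbb R^n$. Up to isomorphism it does not depend on the radius. Call a Lie algebra $\mathfrak g$ *small* if every abstract homomorphism $L(B)\to\mathfrak g$ is zero.

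**Theorem A.** *In each of the cases (W), (S), (H), let $G$ be a regular Fréchet–Lie group whose Lie algebra $\mathfrak g$ admits a continuous norm.*

1. *Every local lift to a principal $G$-bundle $P\to M$ has order $\le k$ for some $k\ge1$. Moreover*
$$P\cong Q^k\times_\rho G$$
*for a smooth homomorphism $\rho:\Gamma^k\to G$, with $\sigma$ induced by $\tau$. Given $k$, the homomorphism $\rho$ is unique up to conjugation.*
2. *If $\mathfrak g$ is small, every lift is local. If $\mathfrak g$ is not small, there is a non-local lift over a ball. So the classification holds for all $M$ and all lifts if and only if $\mathfrak g$ is small.*
3. *Every Banach–Lie algebra is small. So is $\mathfrak X(N)$ when $\dim N<n$.*

Smallness passes to subalgebras, products and extensions. Theorem A therefore also covers loop groups and gauge groups over compact manifolds of any dimension. The norm hypothesis cannot be omitted, as the infinite-order frame bundle shows.

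**Theorem B.** *In each of the three cases, let $\sigma$ be any lift to a fibred manifold $\pi:E\to M$ with fibres of dimension $f$. Put $k=2f+1$.*

1. *For each $p\in E$ there is a set $\Sigma_p\subset M$, containing $\pi(p)$ and having at most $1+f/n$ points, such that $\sigma(X_u)(p)=0$ whenever $u$ is admissible and $k$-flat on $\Sigma_p$. In particular, $\sigma$ is local if $f<n$.*
2. *If $\sigma$ is complete and local, then $E$, with its lift, is associated to $Q^k$ through a smooth action of $\Gamma^k$ on a fibre.*
3. *If $\sigma$ is complete, then every orbit of its flows is finitely and equivariantly covered by $Q^{k,r}/K$, for some $r\le1+f/n$ and some closed subgroup $K\subset\Gamma^{k,r}$.*

The diagonal lift to $M^r\to M$ shows that the count $1+f/n$ and the threshold $f<n$ are sharp. We do not optimise the order $k$.

Two consequences already apply to finite-dimensional groups.

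**Corollary C.** *Let $n\ge3$ and let $G$ be a Banach–Lie group. If the exact divergence-free fields (case (S)) admit a lift to a principal $G$-bundle $P$, then all compactly supported vector fields admit a lift to $P$.*

**Corollary D.** *In case (H), let $G$ be compact. Lifts to $P$ correspond bijectively to connections with curvature $\omega\otimes\Lambda$, where $\Lambda$ is a parallel section of $\operatorname{ad}P$. On a surface, these are exactly the Yang–Mills connections for a metric with area form $\omega$.*

**What is new.** The Lecomte–Janssens theorem is the case (W), $\dim G<\infty$, of Theorem A. To my knowledge the rest of Theorem A, both corollaries, and Theorem B in cases (S) and (H) are new. In case (W), Theorem B overlaps with [M, CM, ET].

## 2. The algebra of a ball

An *adapted ball* $U\subset M$ is an open set identified with a Euclidean ball by a structure-preserving chart. We regard $L(U)$ as a subalgebra of $L$. We use three elementary facts.

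**(F1)** Any germs of potentials at finitely many distinct points are realised by one admissible potential. In case (H), correct the integral with a bump function elsewhere.

**(F2)** Let $\Sigma\subset M$ be finite, and cover $M\setminus\Sigma$ by adapted balls contained in it. An admissible potential that vanishes near $\Sigma$ is a finite sum of admissible potentials supported in these balls. This follows from a partition of unity. In case (H), $M\setminus\Sigma$ is connected, so the integrals of the pieces can be cancelled along chains of overlapping balls.

**(F3)** In case (S), a closed germ at $x$ is the germ of an exact potential supported near $x$, because $n-2\ge1$. Together with the radial homotopy formula, this shows that a potential that is $k$-flat at $x$ can be changed so that $j^k_xu=0$, without changing $X_u$.

Let $\mathfrak l=\bigoplus_{j\ge-1}\mathfrak l_j$ be the algebra of polynomial vector fields on $\mathbb R^n$ of the given type (arbitrary, divergence-free or Hamiltonian). The coefficients of fields in $\mathfrak l_j$ are homogeneous of degree $j+1$. In case (H), take $x_1,x_2$ to be conjugate coordinates. We use two classical facts:

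- The infinite-dimensional Lie algebra $\mathfrak l$ is simple.
- For $n\ge2$, the homogeneous divergence-free fields of a given degree form an irreducible $\mathfrak{sl}_n$-module. The homogeneous Hamiltonian fields of a given degree form an irreducible $\mathfrak{sp}_n$-module.

The algebra $\mathfrak l$ acts on $L(B)$ by brackets.

**Lemma 1.** $[\mathfrak l,L(B)]=L(B)$.

*Proof.* For admissible $u$, let $I(u)=\int u\,dx$ (componentwise) in cases (W) and (S). Let $I(u)=\int x\,u\,dx\in\mathbb R^n$ in case (H).

In case (W), the Euler field $\epsilon=\sum x_i\partial_i$ satisfies $I(\mathcal L_\epsilon u)=-(n+1)I(u)$. In cases (S) and (H), $I$ is an $\mathfrak l_0$-equivariant map onto a nontrivial irreducible module. In all cases, modulo $[\mathfrak l_0,L(B)]$, we may therefore assume $I(u)=0$.

Then $\int u\,dx=0$, so $u=\sum\partial_iu_i$ with each $u_i$ compactly supported in $B$. In case (H) we have $\int u_i=-\int x_iu=0$, so the $u_i$ are admissible. Thus $X_u=\sum[\partial_i,X_{u_i}]$. ∎

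**Lemma 2.**

(a) *Every homomorphism $\psi$ from $L(B)$ to a Banach–Lie algebra is zero. In particular, $L(B)$ has no proper ideal of finite codimension.*

(b) *$L(B)$ has no proper subalgebra of codimension less than $n$.*

*Proof.* Let $B'$ be a smaller concentric ball. The algebras $L(B')$ exhaust $L(B)$. By cutting off a potential, we see that each $X\in\mathfrak l$ agrees on $B'$ with some $X'\in L(B)$.

(a) On the normed space $\psi(L(B'))$, define
$$R(X)\psi(w)=\psi([X,w])=[\psi(X'),\psi(w)].$$
The last expression shows that $R(X)$ is well defined and bounded. The middle one shows that $R$ is a representation of $\mathfrak l$.

For $n\ge2$ put $h=x_1\partial_1-x_2\partial_2$ and $y_j=x_1^j\partial_2$. For $n=1$ put $h=x\partial$ and $y_j=x^{j+2}\partial$. Then $[h,y_j]=(j+1)y_j$, so
$$(j+1)\|R(y_j)\|\le2\|R(h)\|\,\|R(y_j)\|.$$
Hence $R(y_j)=0$ for large $j$, and $R=0$ by simplicity. Lemma 1 gives $\psi(L(B'))=0$.

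(b) Let $\mathfrak h$ be a subalgebra of codimension $<n$. The fields $X\in\mathfrak l$ that agree on $B'$ with an element of $\mathfrak h$ form a subalgebra $\mathfrak l'$ of codimension $<n$. Their highest-degree terms span a graded subalgebra $\mathfrak a$ of the same codimension.

So $\mathfrak a$ contains $\mathfrak l_j$ for all large $j$, and also a nonzero constant field $e$. Integrating polynomial potentials in the direction $e$ shows that $[e,\mathfrak l_{j+1}]=\mathfrak l_j$. Descending induction gives $\mathfrak a=\mathfrak l$, so $\mathfrak l'=\mathfrak l$.

It follows that $\mathfrak h\cap L(B')$ is an $\mathfrak l$-submodule of finite codimension in $L(B')$. Since $\mathfrak l$ is simple and infinite-dimensional, it acts trivially on the quotient. By Lemma 1 the quotient is zero. ∎

The next lemma is the counting argument behind the bound $2f+1$ of [ET].

**Lemma 3.** *Let $\mathfrak k\subset\mathfrak l_{\ge0}$ be a subalgebra of codimension $\le f$ that contains $\mathfrak l_j$ for all large $j$. Then it contains $\mathfrak l_j$ for all $j>2f$.*

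*Proof.* We first check that
$$[\mathfrak l_i,\mathfrak l_j]=\mathfrak l_{i+j}\qquad(0\le i<j).\tag{2}$$
For $n\ge2$,
$$[\,x_1^{i+1}\partial_1-(i+1)x_1^ix_2\partial_2,\ x_1^{j+1}\partial_2\,]=(i+j+2)\,x_1^{i+j+1}\partial_2\ne0 .$$
By irreducibility this proves (2) in cases (S) and (H), and gives all divergence-free fields in case (W). In case (W), the polynomial multiples of $\epsilon$ form a complement. They are obtained from $[p\epsilon,q\epsilon]=(j-i)pq\,\epsilon$, where $p,q$ are homogeneous of degrees $i,j$. This also covers $n=1$.

If $\mathfrak k$ is proper, let $m$ be maximal with $\mathfrak l_m\not\subset\mathfrak k$. The lowest-degree terms of $\mathfrak k$ span a graded subalgebra $\bigoplus\mathfrak k_j$ of codimension $\le f$, and $\mathfrak k_m\neq\mathfrak l_m$. By (2), for each $0\le j<m/2$ at least one of $\mathfrak k_j,\mathfrak k_{m-j}$ is proper. Hence $m/2\le f$. ∎

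## 3. Subalgebras of finite codimension

For a subalgebra $\mathfrak h\subset L$, let $\Sigma(\mathfrak h)$ be the set of points that lie in no adapted ball $U$ with $L(U)\subset\mathfrak h$.

**Proposition 4.** *Let $\mathfrak h\subset L$ be a subalgebra, not assumed closed, of codimension $\le n+f$. Then $\Sigma=\Sigma(\mathfrak h)$ has at most $1+f/n$ points. Moreover $X_u\in\mathfrak h$ for every admissible $u$ that is $(2f+1)$-flat on $\Sigma$.*

*Proof. Step 1: counting points.* Choose disjoint adapted balls $U_1,\dots,U_r$ around $r$ points of $\Sigma$. Let $\mathfrak h_i$ be the projection to $L(U_i)$ of
$$\mathfrak h\cap\big(L(U_1)\oplus\dots\oplus L(U_i)\big).$$
The codimensions of the subalgebras $\mathfrak h_i\subset L(U_i)$ sum to at most $n+f$.

Suppose $\mathfrak h_i=L(U_i)$. Since the summands commute, $\mathfrak h\cap L(U_i)$ is then an ideal of finite codimension in $L(U_i)$. Lemma 2(a) gives $L(U_i)\subset\mathfrak h$, a contradiction. So each $\mathfrak h_i$ is proper, and has codimension at least $n$ by Lemma 2(b). Thus $rn\le n+f$.

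*Step 2: passing to germs.* By (F2), $X_u\in\mathfrak h$ whenever $u$ is admissible and vanishes near $\Sigma$.

Fix $x\in\Sigma$ and adapted coordinates centred at $x$. Let $\mathcal E$ be the space of germs of potentials at $x$. By (F1), each germ has an admissible representative $u$ vanishing near the other points of $\Sigma$. The class of $X_u$ in $L/\mathfrak h$ is independent of this choice. Let $\mathcal K$ be the kernel of the resulting map $\mathcal E\to L/\mathfrak h$.

The subspace $\mathcal K$ has codimension $\le n+f$ and is closed under $\circ$. It is proper because $x\in\Sigma$. In case (S) it contains all closed germs, by (F3). It suffices to show that $\mathcal K$ contains all $(2f+1)$-flat germs.

*Step 3: $\mathcal K$ contains all germs vanishing to high order.* The polynomial potentials in $\mathcal K$ act by $\circ$ on the finite-dimensional space $\mathcal E/\mathcal K$. Hence
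$$\mathfrak n=\{Y\in\mathfrak l:\mathcal L_Y\mathcal E\subset\mathcal K\}$$
has finite codimension in $\mathfrak l$.

Suppose $n\ge2$. Given $i$, choose $j\ne i$, taking the conjugate index in case (H). There is a nonzero one-variable polynomial $p$ with $Y=p(x_i)\partial_j\in\mathfrak n$. On potentials,
$$\mathcal L_Y=p(x_i)\partial_j+p'(x_i)J,$$
where $J$ is a constant matrix with $J^2=0$. Explicitly, $Ju$ equals $-u^i\partial_j$, $dx_i\wedge i_{\partial_j}u$, or $0$ in the three cases. The two summands commute, so
$$\mathcal L_Y\,\big(p(x_i)\partial_j-p'(x_i)J\big)=p(x_i)^2\,\partial_j^2 .$$
Since $\partial_j$ is surjective on germs, $p(x_i)^2\mathcal E\subset\mathcal K$.

If $n=1$, choose $p\neq0$ with $p\partial,\ xp\partial\in\mathfrak n$. The classical identity
$$[p\partial,xu\partial]-[xp\partial,u\partial]=2pu\,\partial$$
gives $p\mathcal E\subset\mathcal K$.

Either way, there is an $m$ with $x_i^m\mathcal E\subset\mathcal K$ for every $i$. By Taylor's formula, $\mathcal K$ contains all germs with vanishing $nm$-jet.

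*Step 4: bounding the order.* We claim that $X_u(x)=0$ for all $u\in\mathcal K$. Suppose instead that $X_u(x)=e\neq0$. Every homogeneous polynomial potential $w$ equals $\partial_ew'$ for some homogeneous $w'$ of degree one higher, and
$$u\circ w'=w+\text{terms of higher order}.$$
Descending induction from Step 3 gives $\mathcal K=\mathcal E$, a contradiction.

So $\mathcal K$ has codimension $\le f$ in $\{u\in\mathcal E:X_u(x)=0\}$. Let $\mathfrak k$ consist of those $X\in\mathfrak l_{\ge0}$ whose polynomial potential lies in $\mathcal K$. In case (H) we use the potential vanishing at $x$; in case (S) the choice is immaterial.

Lemma 3 applies and gives $\mathfrak l_{\ge2f+1}\subset\mathfrak k$. A $(2f+1)$-flat germ is the sum of a polynomial potential of an element of $\mathfrak l_{\ge2f+1}$ and a remainder covered by Step 3. So it lies in $\mathcal K$. ∎

## 4. Integration

As in [L], we integrate by means of a foliation. For a principal bundle with regular structure group, every principal connection has globally defined parallel transport, and every flat one has local parallel sections [KM, 39.1–39.2].

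In this section, $E\to C_r$ is either a principal bundle with a lift $\sigma$, or a fibred manifold with a complete lift $\sigma$.

**Lemma 5.** *Let $\nu:N\to C_r$ be smooth, with $\dim N<\infty$. Let $\tau:L\to\mathfrak X(N)$ be a homomorphism covering the action on $C_r$, whose values span every tangent space. Suppose that*
$$\tau(v)(q)=0\ \Longrightarrow\ \sigma(v)=0\text{ on }E_{\nu(q)}.\tag{3}$$
*Then the fields $\hat v=(\tau(v),\sigma(v))$ span a flat connection on $\nu^*E\to N$, with parallel transport defined along all paths.*

*Proof.* Choose $v_1,\dots,v_d$ so that the $\tau(v_i)$ form a frame near $q$. By (3), the $\hat v_i$ form a frame for the span of all $\hat v$ over that neighbourhood. This span is therefore a smooth horizontal distribution. It is involutive because $v\mapsto\hat v$ is a homomorphism.

In the principal case the distribution is invariant, and the cited facts apply. In the other case, Frobenius' theorem applies. By completeness, the map
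$$(t,p)\mapsto \mathrm{Fl}^{\hat v_1}_{t_1}\cdots \mathrm{Fl}^{\hat v_d}_{t_d}(q,p)$$
is defined for all $p\in E_{\nu(q)}$ and all $t$ in one fixed small cube. It trivialises $\nu^*E$ near $q$ by parallel sections. ∎

**Proposition 6.** *The bundle $Q=Q^{k,r}\to C_r$ is principal for a finite-dimensional Lie group $\Gamma=\Gamma^{k,r}$ preserving $\tau$. If $\sigma$ has order $\le k$, then*
$$E\cong Q\times_\Gamma E_{c_0}$$
*for a smooth action of $\Gamma$ on a fibre $E_{c_0}$, with $\sigma$ induced by $\tau$. In the principal case, the action comes from a smooth homomorphism $\Gamma\to G$, unique up to conjugation.*

*Proof. Step 1: condition (3) holds for $N=Q$.* In cases (W) and (S) this is the definition of order $\le k$.

In case (H), define for $a\in\mathbb R^r$ a vertical field $\Lambda_a$ on $E$ as follows. Over $c=(x_1,\dots,x_r)$ it equals $\sigma(X_u)$, where $u$ is admissible and $u\equiv a_i$ near $x_i$. This is independent of $u$. It is smooth, because one $u$ serves for all nearby $c$.

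The fields $\Lambda_a$ are linear in $a$ and have global flows. They commute, because $u\circ w$ vanishes near the $x_i$ for such a $u$. If $j^kX_u=0$ at the points of $c$, then $\sigma(X_u)=\Lambda_{\mathbf u}$ over $c$. So we must show that $\Lambda_a=0$ for $a\in V$.

Let $U\subset\widetilde F$ be open and contractible, with $\Omega=d\alpha$ on $U$. On $N=U\times\mathbb R^r$ put $\theta=dt+\alpha$, and define $\tau$ by (1) without reducing modulo $V$. Now (3) holds, so Lemma 5 gives a flat connection over $N$. Its transport along a vertical segment from $t$ to $t+a$ is the time-one flow $\exp\Lambda_a$.

For a path $\gamma$ in $U$, let $T_\gamma$ be the transport along a $\theta$-horizontal lift of $\gamma$. At each instant it moves a point $p$ with velocity $\sigma(X_u)(p)$, where $u$ is any admissible potential satisfying $\mathbf u=0$ and $\tilde X_u=\dot\gamma$ at that point of the path. Thus $T_\gamma$ is independent of $\alpha$ and of the horizontal lift. It is therefore defined for all piecewise smooth paths in $\widetilde F$.

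By flatness, $T_\gamma$ commutes with every $\exp\Lambda_a$. By flatness and Stokes' theorem, a smooth square $D$ in $U$ satisfies
$$T_{\partial D}=\exp\Lambda_{-\int_D\Omega}.$$
By subdivision, this formula holds for every smooth square in $\widetilde F$.

Take squares whose boundary is mapped to a single point. Since $\widetilde F$ is simply connected, these realise all periods. We obtain $\exp\Lambda_a=\mathrm{id}$ for all $a\in\Pi$, and by continuity for all $a\in\overline\Pi$. Since $V\subset\overline\Pi$ is a linear subspace, $\Lambda_a=0$ for $a\in V$.

*Step 2: intertwiners.* Fix $q_0\in Q$ over $c_0$. Call a smooth map $Q\to E$ over $C_r$ an *intertwiner* if it relates $\tau(v)$ to $\sigma(v)$ for all $v$. Intertwiners are exactly the parallel sections for the connection of Lemma 5.

Since $Q$ is simply connected, each $p\in E_{c_0}$ determines a unique intertwiner $\Psi_p$ with $\Psi_p(q_0)=p$. Moreover,
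$$Q\times E_{c_0}\to Q\times_{C_r}E,\qquad(q,p)\mapsto(q,\Psi_p(q))\tag{4}$$
is a diffeomorphism.

*Step 3: the group.* Condition (3) also holds for $E=Q$ and $\sigma=\tau$, by the description of the zeros of $\tau$ in §1.3. Apply Step 2 to this case. Put $\Gamma=Q_{c_0}$ and $qh=\Psi_h(q)$.

Uniqueness of intertwiners gives $(qh)h'=q(hh')$, with identity element $q_0$. By (4), division is possible and smooth. So $\Gamma$ is a Lie group, and $Q$ is a principal $\Gamma$-bundle on which $\tau$ is invariant.

*Step 4: association.* For general $E$, put $h\cdot p=\Psi_p(h)$. Uniqueness gives
$$\Psi_p(qh)=\Psi_{h\cdot p}(q).$$
Hence this is a smooth left action. By (4), $[q,p]\mapsto\Psi_p(q)$ is the required isomorphism.

In the principal case the action commutes with $G$. A choice of $p_0\in E_{c_0}$ then defines $\rho$ by $h\cdot p_0=p_0\rho(h)$. Changing $p_0$ conjugates $\rho$. Applied to $Q\times_\rho G$, the construction recovers $\rho$, which proves uniqueness. ∎

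## 5. Proof of Theorem A

**Part 3.** The Banach case is Lemma 2(a). Let $\psi:L(B)\to\mathfrak X(N)$ be a homomorphism with $\dim N<n$. For each $p\in N$, the subalgebra $\{v:\psi(v)(p)=0\}$ has codimension $<n$. By Lemma 2(b) it is all of $L(B)$.

**Part 2.** Suppose $\mathfrak g$ is small. Let $U$ be an adapted ball not containing $x$. For $v\in L(U)$, the field $\sigma(v)$ is tangent to $P_x$. Restriction to $P_x$ gives a homomorphism $L(U)\to\mathfrak g$, which must vanish. By (F2), $\sigma$ is local.

Conversely, let $\psi:L(B)\to\mathfrak g$ be nonzero. Identify $\mathfrak g$ with the right-invariant vector fields on $G$. Then $v\mapsto(v,\psi(v))$ is a lift to $B\times G$. It is not local, since a nonzero $\psi(v)$ is present over every point of $B$. Lifts induced from $Q^k$ are local, so this lift is not of that form.

**Part 1.** By Proposition 6, it suffices to prove that a local lift has finite order.

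For any locally defined potential $u$, define $\hat\sigma(u)$ over $x$ to be $\sigma(X_{u'})$, where $u'$ is admissible and has the same germ at $x$. By (F1) and locality, this is well defined and smooth, and
$$[\hat\sigma(u),\hat\sigma(w)]=\hat\sigma(u\circ w).\tag{5}$$
Trivialise $P$ over an adapted ball $U$ and write $\hat\sigma(u)=(X_u,a(u))$, with $a(u)\in C^\infty(U,\mathfrak g)$. Let $U'$ be a smaller concentric ball.

*The order is finite on $U'$.* Suppose not. Then there are points $x_j\in U'$ and potentials $u_j$ on $U$, with vanishing $j$-jet at $x_j$, such that $g_j=a(u_j)(x_j)$ is nonzero. Rescale so that $\|g_j\|=j$ in the given norm.

Let $\lambda$ be a linear functional on $\mathfrak g$ that is continuous for this norm. The linear operator $u\mapsto\lambda\circ a(u)$ does not increase supports. By Peetre's theorem [P], it is a differential operator of finite order on the relatively compact set $U'$. Hence $\lambda(g_j)=0$ for all large $j$. The uniform boundedness principle now says that $(g_j)$ is bounded, a contradiction.

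Thus on $U'$ we have a finite sum
$$a(u)=\sum_\alpha a_\alpha\,\partial^\alpha u .$$
Each coefficient $a_\alpha$ is a tuple of $\mathfrak g$-valued functions. They are smooth, as one sees by applying $a$ to polynomials.

*The order bound propagates.* Let $w_i$ be a potential of $\partial_i$, and put $b_i=a(w_i)$. Since $w_i\circ u=\partial_iu$, equation (5) gives
$$\sum_\alpha\big(\partial_ia_\alpha+[b_i,a_\alpha]\big)\,\partial^\alpha u=X_u b_i .$$
The right side has order at most one in $u$. Therefore
$$\partial_ia_\alpha=-[b_i,a_\alpha]\qquad(|\alpha|\ge2).$$
By regularity of $G$, along any segment the solutions of this equation have the form $\mathrm{Ad}(g(t))\,a_\alpha(0)$. So each such $a_\alpha$ vanishes everywhere or nowhere on $U'$.

Consequently, for $k\ge1$, the set of $x$ over which $\hat\sigma(u)$ depends only on $j^k_xu$ is open and closed in $M$. For some $k$ it is nonempty, hence equal to $M$. Using (F3) in case (S), we conclude that $\sigma$ has order $\le k$. ∎

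## 6. Proof of Theorem B

**Part 1.** The subalgebra $\mathfrak h_p=\{v\in L:\sigma(v)(p)=0\}$ has codimension at most $n+f$. Apply Proposition 4 and put $\Sigma_p=\Sigma(\mathfrak h_p)$. Every element of $\mathfrak h_p$ vanishes at $\pi(p)$, so $\pi(p)\in\Sigma_p$.

**Part 2.** If $\sigma$ is local, then $\Sigma_p=\{\pi(p)\}$ for all $p$. So $\sigma$ has order $\le k$, and Proposition 6 applies.

**Part 3.** Consider the Fréchet space of admissible potentials supported in a fixed compact set. By Part 1, each map $u\mapsto\sigma(X_u)(p)$ is continuous on it. By the closed graph theorem, $u\mapsto\sigma(X_u)\in\mathfrak X(E)$ is continuous.

Let $\phi_t$ and $\Phi_t$ be the flows of $v\in L$ and $\sigma(v)$. For $w\in L$ put $w_t=\phi_{t*}w$. By continuity,
$$\partial_t\sigma(w_t)=-[\sigma(v),\sigma(w_t)].$$
So $\Phi_t^*\sigma(w_t)$ is constant in $t$. This gives
$$\Phi_{t*}\sigma(w)=\sigma(\phi_{t*}w),\qquad\text{and hence}\qquad\Sigma_{\Phi_t(p)}=\phi_t(\Sigma_p).\tag{6}$$

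Let $O$ be an orbit. By Sussmann's orbit theorem [S], it is an immersed submanifold whose tangent spaces are spanned by the pushforwards of $\sigma(L)$ under compositions of the flows. By (6), they are spanned by $\sigma(L)$ itself.

Compositions of flows therefore give charts on $O$. By (6), the number $r=|\Sigma_p|$ is constant on $O$, and the points of $\Sigma_p$ depend smoothly on $p\in O$. Hence
$$\{(p,x_1,\dots,x_r):\ p\in O,\ x_1=\pi(p),\ \{x_1,\dots,x_r\}=\Sigma_p\}$$
is a finite covering of $O$. Let $\widehat O$ be one of its components.

By (6), the projection $\widehat O\to C_r$ is equivariant, so it is a surjective submersion. The induced lift on $\widehat O$ is complete, and has order $\le k$ by Part 1. Proposition 6 gives
$$\widehat O\cong Q^{k,r}\times_{\Gamma^{k,r}}\widehat O_{c_0}.$$
The flows act transitively on $\widehat O$, so each intertwiner $Q^{k,r}\to\widehat O$ is onto. Thus $\Gamma^{k,r}$ acts transitively on the fibre, and $\widehat O\cong Q^{k,r}/K$ for a stabiliser $K$. ∎

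## 7. Proofs of the corollaries

**Corollary C.** By Theorem A, $P=Q^k\times_\rho G$, where $Q^k$ covers a component of the unimodular frame bundle $F^k$. The group $\Gamma^k$ consists of the lifts to $Q^k$ of the right translations that preserve this component.

The structure group of $F^k$ is the semidirect product of $G^1=\{g:|\det g|=1\}$ with a contractible group. So $F^k$ has a reduction $R$ to $G^1$, and
$$R\cong F^1\cong \mathrm{Fr}(M)/\mathbb R_{>0},$$
where $\mathrm{Fr}(M)$ is the ordinary frame bundle. All vector fields on $M$ lift naturally and invariantly to the last bundle, and hence to $R$.

The preimage $\widetilde R$ of $R$ in $Q^k$ is a reduction of $Q^k$ to a subgroup $\Gamma'$. The lifted vector fields pass to the covering $\widetilde R$ and are $\Gamma'$-invariant. They therefore induce a lift on $P=\widetilde R\times_{\Gamma'}G$. ∎

The new lift need not extend the given one.

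**Corollary D.** By Theorem A, any lift is local and has finite order. At a point $x$, restricting $\hat\sigma$ to $P_x$ gives a homomorphism $\mathfrak l_{\ge0}\to\mathfrak g$, using Hamiltonians that vanish at $x$. It kills $\mathfrak l_0=\mathfrak{sp}_n(\mathbb R)$, which is simple and noncompact. By (2) it kills every $\mathfrak l_j$ with $j\geq 0$.

So $\hat\sigma(u)$ over $x$ depends only on $X_u(x)$ and $u(x)$. That is,
$$\hat\sigma(u)=X_u^{h}+u\Lambda$$
for a unique connection $\nabla$, with horizontal lift $v\mapsto v^h$, and a unique section $\Lambda$ of $\operatorname{ad}P$.

Write the curvature as $F_\nabla(v,w)=[v,w]^h-[v^h,w^h]$. Then (5) is equivalent to
$$F_\nabla(X_u,X_w)=\omega(X_u,X_w)\Lambda+w\,\nabla_{X_u}\Lambda-u\,\nabla_{X_w}\Lambda .$$
The values and differentials of $u$ and $w$ at a point are arbitrary. So this holds exactly when $\nabla\Lambda=0$ and $F_\nabla=\omega\otimes\Lambda$. Conversely, every such pair defines a lift.

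On a surface, $\Lambda=*F_\nabla$, and $\nabla{*F_\nabla}=0$ is the Yang–Mills equation. ∎

The restriction $n\ge3$ in Corollary C is necessary. By Corollary D, the area-preserving vector fields of $S^2$ lift to the Hopf bundle. A circle bundle to which all vector fields lift admits a flat connection [J], and the Hopf bundle does not.
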